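\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate{label=(\roman*),topsep=2pt,itemsep=2pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbf D}
\newcommand{\RR}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
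\newcommand{\ainf}{A_\infty}
\newcommand{\out}{\mathrm{out}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hom}{\operatorname{Hom}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A short proof of sectorial descent\\for wrapped Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ganatra--Pardon--Shende that wrapped Fukaya categories satisfy descent for Weinstein sectorial coverings, including the version with a mostly Legendrian stop, over any commutative ring.
The proof has three steps: (1) an auxiliary stop which lets wrapping cross each wall of the covering in one direction only, (2) generation of the resulting category by Lagrangians disjoint from the walls, and (3) locality of the kernel of the functor which removes the auxiliary stop.
The main observation is that (3) follows formally from (1) and (2).
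We use no K\"unneth formula, wrapping exact triangle, or Lagrangian surgery, and we quote no generation theorem.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of \emph{sectorial descent}, the theorem of Ganatra--Pardon--Shende \cite{gps2} that for a Weinstein sectorial covering $X=X_1\cup\cdots\cup X_n$, the functor
\begin{equation}
\hocolim_{\varnothing\ne I\subseteq\{1,\ldots,n\}}\W\biggl(\bigcap_{i\in I}X_i\biggr)\to\W(X)
\end{equation}
induces an equivalence on twisted complexes.
The theorem is a form of Kontsevich's conjecture \cite{kontsevich} that the wrapped Fukaya category of a Weinstein manifold can be computed locally on its core.
Asplund \cite{asplund} has proved an analogue for Chekanov--Eliashberg algebras.

The plan of the proof in \cite{gps2} is to add a stop which produces semi-orthogonal decompositions, to observe descent in its presence, and then to remove it.
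Closely related ideas are due to Sylvan \cite{sylvan1,sylvan2}.
Carrying out the plan takes several substantial tools.
The objects killed by removing the stop are identified as linking disks, by an exact triangle which comes from Lagrangian surgery at infinity.
Generation is deduced from this triangle and a K\"unneth formula.
Semi-orthogonality comes from a theory of forward stopped inclusions, applied to $A_2$ sectors after a reduction to $n=2$.

We keep the plan and dispense with these tools.
We place a stop $\g$ on the boundaries of all the $X_i$ at once, and we write down a contact Hamiltonian vanishing on $\g$ whose flow never enters any $X_i$.
An action filtration shows that $\W(X,\g)$ is generated by Lagrangians which avoid these boundaries.
Descent for $\W(-,\g)$ follows in a few lines.

The main point is that the objects killed by removing $\g$ need not be identified.
They are generated by cones of continuation maps, each for an isotopy which crosses $\g$ only in the interior of a single $X_i$.
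A Lagrangian outside $X_i$ stays outside as it wraps, so it is orthogonal to such a cone.
By semi-orthogonality, the cone is a twisted complex over $\W(X_i,\g)$.
It vanishes when we remove the part of $\g$ in the interior of $X_i$.
After this removal, wrapping still does not enter $X_i$, so the cone vanishes already in $\W(X_i)$.
Thus everything killed globally is accounted for locally, and descent survives the removal of $\g$.

\section{Statement of results}

\subsection{Sectorial descent}

Let $(X,\lambda)$ be a Liouville sector \cite[Definition 2.4]{gps1} of dimension $2d>0$, with Liouville vector field $Z$.
We write $V_h$ for the Hamiltonian vector field of $h$, and we call $h$ \emph{linear} where $Zh=h$.
Let $[n]=\{1,\ldots,n\}$.
The next two definitions are those of \cite{gps2}.

\begin{definition}[Weinstein sectorial covering]
Let $X=X_1\cup\cdots\cup X_n$, where $X_i$ is a closed region whose point set boundary is a cylindrical hypersurface $H_i$, and put $H_0=\partial X$.
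We call $H_0,\ldots,H_n$ the \emph{walls}.
The covering is \emph{sectorial} if the characteristic foliations of the walls are $\omega$-orthogonal where they meet, and there are Poisson commuting functions $p_i$ on cylindrical neighborhoods of the $H_i$, linear near infinity, with $V_{p_i}$ transverse to $H_i$ and tangent to the other walls.

The walls stratify $X$, and the symplectic reduction of each closed stratum is a Liouville sector with corners.
The covering is \emph{Weinstein} if the convex completions of all these sectors (recalled in \S\ref{cores}) are Weinstein up to deformation.
\end{definition}

Say that a set has \emph{dimension $\leq k$} if it is covered by countably many smooth images of manifolds of dimension $\leq k$.

\begin{definition}[Mostly Legendrian]
A closed subset of a contact $(2m-1)$-manifold is \emph{mostly Legendrian} if it is a Legendrian submanifold away from a closed subset of dimension $\leq m-2$.
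A closed subset of a symplectic $2m$-manifold is \emph{mostly Lagrangian} if it is a Lagrangian submanifold away from a closed subset of dimension $\leq m-1$.
\end{definition}

Write $X_I=\bigcap_{i\in I}X_i$, with $X_\varnothing=X$.
Throughout, \emph{generate} refers to shifts and cones, without passing to summands.
A \emph{pre-triangulated equivalence} is a fully faithful functor whose image generates.

\begin{theorem}[{Sectorial descent \cite[Theorem 1.35]{gps2}}]\label{descent}
Let $X=X_1\cup\cdots\cup X_n$ be a Weinstein sectorial covering.
Let $\rr\subseteq\partial_\infty X$ be a closed mostly Legendrian subset, possibly empty, disjoint from the walls.
Then
\begin{equation}\label{descentmap}
\hocolim_{\varnothing\ne I\subseteq[n]}\W(X_I,\rr)\to\W(X,\rr)
\end{equation}
is a pre-triangulated equivalence.
\end{theorem}

We fix such a covering and such an $\rr$ for the rest of the paper.

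\subsection{A one-way stop}

In \S\ref{stopsec} we define a stop $\g$, the union of $\rr$ with a subset of the walls of dimension $\leq d-1$.
Its definition requires a preliminary deformation of $\lambda$, which affects neither the hypothesis nor the conclusion of Theorem \ref{descent}.
Removing the added part from the interior of $X_i$ leaves the stop
\begin{equation}
\g_i:=\rr\cup\bigl(\g\setminus(\partial_\infty X_i)^\circ\bigr).
\end{equation}

\begin{proposition}[One-way wrapping]\label{oneway}
Let $I\subseteq[n]$ and $i\in[n]$.
\begin{enumerate}
\item The functors $\W(X_I,\g)\to\W(X,\g)$ and $\W(X_i,\rr)\to\W(X,\g_i)$ are fully faithful.
\item Let $A,K\in\W(X,\g)$, with $A$ disjoint from $X_i$.
Then $HW^\bullet_\g(A,K)\to HW^\bullet_{\g_i}(A,K)$ is an isomorphism, and both groups vanish if $K\subseteq X_i$.
\end{enumerate}
\end{proposition}

\subsection{Generation by chamber objects}

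A \emph{chamber} is a component of the complement of the walls.
A \emph{chamber object} is an object of $\W(X,\g)$ contained in a chamber.

\begin{theorem}[Generation]\label{generation}
The chamber objects generate $\W(X,\g)$.
\end{theorem}

This is deduced from the following result, whose proof contains our only argument with holomorphic curves.
The \emph{relative core} of a stopped Liouville manifold $(M,\f)$ is the set of points whose forward Liouville trajectory is bounded or tends to $\f$.

\begin{proposition}[Expansion in cocores]\label{expansion}
Let $(M,\f)$ be a stopped Liouville manifold with relative core $\cc$, and let $L\in\W(M,\f)$ meet $\cc$ in finitely many points $q_1,\ldots,q_m$.
Suppose that near each $q_a$, the object $L$ coincides with an everywhere $Z$-invariant object $D_a$ satisfying $D_a\cap\cc=\{q_a\}$.
Then $L$ is generated by $D_1,\ldots,D_m$.
\end{proposition}

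Results of this kind are known.
Generation by cocores is due independently to Chantraine--Dimitroglou Rizell--Ghiggini--Golovko \cite{cdgg} and to \cite{gps2}.
Filtering a Yoneda module by a primitive of $\lambda|_L$ is the idea of \cite[Proposition 1.37]{gps2}.
Hanlon--Hicks--Lazarev \cite[\S3]{hhl} removed hypotheses from that result and used it to expand a Lagrangian in cocores ordered by action, and Proposition \ref{expansion} is a variant of their statement.
We prove it directly, using the integrated maximum principle of Abouzaid--Seidel \cite[Lemma 7.2]{as}.

\subsection{Locality of stop removal}

Write $\DD\C=H^0\Tw\C$ and $\DD(X,\f)=\DD\W(X,\f)$.
Let $\K_I$ be the kernel of $\DD(X_I,\g)\to\DD(X_I,\rr)$.

\begin{proposition}[Locality]\label{locality}
The category $\DD(X,\rr)$ is the Verdier quotient of $\DD(X,\g)$ by the images of the $\K_I$ for $I\ne\varnothing$.
\end{proposition}

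\subsection{Organization and dependencies}

From Floer theory we assume only the construction of $\W$ and its formal properties, which are listed in \S\ref{foundations}.
We prove Proposition \ref{expansion} in \S\ref{actionsec} and prepare the Liouville form in \S\ref{geometrysec}.
Proposition \ref{oneway} and Theorem \ref{generation} are proved in \S\ref{stopsec} and \S\ref{generationsec}, and Proposition \ref{locality} and Theorem \ref{descent} in \S\ref{descentsec}.

Some elementary steps are adapted from \cite{gps2} and proved again here.
Lemmas \ref{collars} and \ref{split} correspond to results in \cite[\S12]{gps2}, Lemma \ref{localization} to \cite[\S3.3]{gps2}, and Lemmas \ref{stoppeddescent} and \ref{grothquotient} to \cite[\S A.4]{gps2}.

\section{Foundations}\label{foundations}

\subsection{Wrapped Fukaya categories}

Our sign convention is $\omega(V_h,\cdot)=-dh$.
Thus $\lambda(V_h)=Zh$, and the Liouville vector field of $\lambda-dg$ is $Z+V_g$.
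Coefficients lie in any commutative ring, with the grading, orientation and cofibrancy conventions of \cite[\S3]{gps1}.

A \emph{stop} $\f$ is a closed subset of the boundary at infinity; only its intersection with $(\partial_\infty X)^\circ$ matters.
The objects of $\W(X,\f)$ are exact Lagrangians in $X^\circ$ which are cylindrical and disjoint from $\f$ at infinity.
A \emph{wrapping} is an isotopy of such Lagrangians which is positive (or, if so specified, negative) at infinity.
A sector with corners is assigned the category of its interior, which is an increasing union of sectors.
Adding to $\lambda$ the differential of a compactly supported function does not change $\W$.

The category is constructed in \cite[\S3]{gps1} by localizing at continuation elements.
A stop enters this construction only by restricting the Lagrangians and wrappings allowed \cite[\S2]{gps2}.
We use the following properties.

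\begin{enumerate}[label=(W\arabic*)]
\item\label{colimit}
A positive isotopy $L\leadsto L^w$ has a continuation element in $HF^0(L^w,L)$, which is homotopy invariant and multiplicative.
Floer cohomology and continuation elements are independent of the stop and of the ambient sector.
Continuation elements of wrappings are invertible in $\W(X,\f)$, and isotopic objects are isomorphic.
The cohomology of the morphism complex is
\begin{equation*}
HW^\bullet_\f(L,K)=\varinjlim HF^\bullet(L^w,K)=\varinjlim HF^\bullet(L,K^{-w}),
\end{equation*}
where the limits are over positive wrappings of $L$ and negative wrappings of $K$.
Both are filtered and of countable cofinality.
Enlarging the sector or shrinking the stop gives strict, strictly commuting pushforward functors, which induce the evident maps on these limits.

\item\label{cofinal}
If $h$ is a positive contact Hamiltonian on $(\partial_\infty X)^\circ\setminus\f$ whose flow is defined on $\partial_\infty L$ for all positive time, then dragging $L$ along this flow near infinity is a cofinal wrapping \cite[Lemma 3.29]{gps1}.
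The same holds for negative time.

\item\label{model}
Choose cofinal sequences of wrappings $K_a^0\leadsto K_a^1\leadsto\cdots$ of finitely many objects, in general position, and any regular cylindrical Floer data.
Let $\OO$ be the directed $\ainf$-category whose morphisms are strict units and the complexes $CF^\bullet(K_a^k,K_b^l)$ for $k>l$.
Its localization at the continuation elements is equivalent to the full subcategory of $\W$ on the $K_a^0$.
Localization of $\OO$-modules is exact and sends $CF^\bullet(-,L)$ to the Yoneda module of $L$.
The localization of a module $\M$ has cohomology $\varinjlim_kH^\bullet\M(K_a^k)$ at $K_a^0$.
\end{enumerate}

\subsection{Homotopy colimits}

We use the definition of \cite[\S A.4]{gps2}.
Let $\{\C_I\}_{I\subseteq[n]}$ be a strict diagram, with strict functors $\C_I\to\C_J$ for $I\supseteq J$.
Its \emph{Grothendieck construction} $\G$ has objects $(I,L)$ with $I\ne\varnothing$ and $L\in\C_I$, and morphisms
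\begin{equation}\label{groth}
\G((I,L),(J,K))=\begin{cases}\C_J(L,K)&I\supseteq J,\\0&\text{otherwise.}\end{cases}
\end{equation}
The homotopy colimit is the localization of $\G$ at the \emph{adjacent} morphisms $(I,L)\to(J,L)$, which are given by the unit of $L$.

The functor $\DD$ turns quotients of $\ainf$-categories into Verdier quotients \cite{drinfeld,lo}.
Let $\adj$ denote the cones of the adjacent morphisms, and let $\pi:\G\to\C_\varnothing$ be the forgetful functor.
Then $\hocolim\C_I\to\C_\varnothing$ is a pre-triangulated equivalence exactly when
\begin{equation}\label{triangulated}
\pi:\DD\G/\langle\adj\rangle\to\DD\C_\varnothing
\end{equation}
is an equivalence.
This condition is invariant under quasi-equivalence of diagrams.
In triangulated categories, $\Hom$ will denote morphisms of all degrees.

\section{Action filtration and twisted complexes}\label{actionsec}

We filter $CF^\bullet(-,L)$ by a primitive of $\lambda|_L$.
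The generators near the core contribute the modules $CF^\bullet(-,D_a)$.
Under wrapping, the other generators move up the filtration at a definite speed, so they do not survive.

\begin{proof}[Proof of Proposition \ref{expansion}]
The complement of the core $\cc_M$ is the symplectization of $\partial_\infty M$.
Let $r$ be a positive linear function on it, extended by zero to $\cc_M$.
Each $q_a$ is fixed by the Liouville flow, so it lies in $\cc_M$.
After multiplying $r$ by a large constant, $L\cap\{r\leq2\}$ is therefore the disjoint union of the sets $D_a\cap\{r\leq2\}$.

Let $f$ be a primitive of $\lambda|_L$.
It is bounded, and constant on each of these sets.
Let $h\geq0$ be a smooth contact Hamiltonian with zero set $\f$, viewed as a linear function.
Since $L^\out:=L\cap\{r\geq1\}$ avoids $\cc$, also at infinity, we have $h\geq\delta$ on $L^\out$ for some $\delta>0$.

\emph{Step 1: test objects.}
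Let $K$ be any object.
Let $\Lambda_t$ be the image of $\partial_\infty K$ under the flow of $h$, and let $C_t\subseteq M\setminus\cc_M$ be the cone over $\Lambda_t$.
The flow fixes $\f$, so it defines a cofinal wrapping by \ref{cofinal}.
Call $t$ \emph{regular} if $C_t$ is transverse to $L^\out$ and $\Lambda_t$ is disjoint from $\partial_\infty L$ and from every $\partial_\infty D_a$.
The regular times form an open set.
By the theorems of Sard and Fubini, this set has full measure after a generic perturbation of $K$.

Near a regular time, $C_t\cap L^\out$ consists of finitely many smoothly moving points $x(t)$.
The vector $\dot x-V_h$ is tangent to $C_t$, on which $\lambda$ vanishes.
Hence
\begin{equation}
\frac d{dt}f(x(t))=\lambda(\dot x)=h(x(t))\geq\delta.
\end{equation}
Strict inequalities between the values $f(x(t))$ persist for a short time.
So for regular $t$ and all sufficiently small $\eta>0$, any $x\in C_t\cap L^\out$ and $y\in C_{t+\eta}\cap L^\out$ satisfy
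\begin{equation}\label{gain}
f(y)\geq f(x)\quad\Longrightarrow\quad f(y)\geq f(x)+\delta\eta.
\end{equation}
By the Vitali covering theorem, each interval $(j,j+1)$ contains finitely many disjoint such intervals $[t,t+\eta]$ of total length at least $\frac12$.
List all their endpoints as $t_0<t_1<\cdots$.

A \emph{chain from $k$ to $l$} is a sequence of points $x_j\in C_{t_j}\cap L^\out$, for $k\leq j\leq l$, along which $f$ is nondecreasing.
By \eqref{gain}, the value of $f$ along a chain grows by at least $\delta/2$ across each interval $(j,j+1)$.
As $f$ is bounded, there are $k_0<k_1<\cdots$ such that
\begin{equation}\label{nochain}
\text{there is no chain from $k_j$ to $k_{j+1}$, for any $j$.}
\end{equation}
For each $j$ this is an open condition on finitely many of the $\Lambda_{t_k}$.
It thus persists, as does cofinality, under small enough perturbations of all the $\Lambda_{t_k}$.

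Apply this construction to each of $L,D_1,\ldots,D_m$, and perturb the resulting Legendrians to be pairwise disjoint.
We obtain cofinal sequences of Lagrangians $K_a^k$.
Applying the backward Liouville flow to each of them, which changes nothing at infinity, we make them all $Z$-invariant over $\{r\geq\frac12\}$.
Perturbations inside $\{r<\frac12\}$ put them in general position with each other and with $L$.

\emph{Step 2: the filtration.}
Define $\OO$ as in \ref{model}, together with the modules $CF^\bullet(-,L)$ and $CF^\bullet(-,D_a)$.
Use the same almost complex structures for all these modules, and require $dr\circ J=-\lambda$ along $\{r=1\}$.
This does not obstruct regularity, since no open piece of a nonconstant holomorphic curve lies in that hypersurface.

Let $u$ be a disk contributing to an operation on $CF^\bullet(-,L)$.
Its boundary arc on $L$ runs from the module input $x$ to the output $y$.
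Let $\beta(r)$ increase from $0$ to $1$ over $[1,1+\eta]$, with $0\leq\beta'\leq2/\eta$.
The form $\beta\lambda$ vanishes on each $K_a^k$ and restricts to $df$ on $L$, so
\begin{equation}
f(y)-f(x)=\int u^*(\beta\omega)+\int u^*(\beta'\,dr\wedge\lambda).
\end{equation}
Along $\{r=1\}$ we have $(dr\wedge\lambda)(v,Jv)=dr(v)^2+\lambda(v)^2\geq0$.
The last integral is therefore at least $-C$ times the area of $u$ in $\{1<r<1+\eta\}$, with $C$ independent of $\eta$.
Letting $\eta\to0$ gives
\begin{equation}\label{noescape}
f(y)-f(x)\geq\int_{\{r\circ u>1\}}u^*\omega.
\end{equation}
Thus $f(y)\geq f(x)$, and if equality holds then $u$ lies in $\{r\leq1\}$.
The same computation shows that every disk contributing to $CF^\bullet(-,D_a)$ lies in $\{r\leq1\}$.

For each $c\in\RR$, the generators with $f\geq c$ therefore span a submodule of $CF^\bullet(-,L)$, as do those with $f>c$.
Taking $c=f(q_1),\ldots,f(q_m)$ gives a finite filtration.
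In the subquotient where $f=c$, all disks lie in $\{r\leq1\}$.
So this subquotient is the direct sum of the modules $CF^\bullet(-,D_a)$ with $f(q_a)=c$ and a module spanned by points of $L^\out$.
The other subquotients are spanned by points of $L^\out$.

\emph{Step 3: localization.}
Let $\M$ be one of the modules spanned by points of $L^\out$.
The continuation cycles act by maps $\M(K_a^k)\to\M(K_a^{k+1})$ which do not decrease $f$.
By \eqref{nochain}, their composite from $k_j$ to $k_{j+1}$ is zero.
Hence $\M$ localizes to an acyclic module by \ref{model}.
It follows that the Yoneda module of $L$ is an iterated extension of those of the $D_a$, over a full subcategory containing all these objects up to isomorphism.
The Yoneda lemma completes the proof.
\end{proof}

\section{Sectorial coordinates and cores}\label{geometrysec}

\subsection{Collars}

\begin{lemma}\label{collars}
There are functions $t_i$ on collars $N_i=\{|t_i|<\varepsilon\}$ of the walls $H_i=\{t_i=0\}$, negative on the side of $X_i$ (of $X$, if $i=0$), with the following properties.
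For $J\subseteq\{0,\ldots,n\}$, the intersection $N_J=\bigcap_{j\in J}N_j$ is a product
\begin{equation}
N_J=F_J\times\{(t_j,p_j)_{j\in J}\},\qquad\omega=\omega_{F_J}+\sum_{j\in J}dp_j\wedge dt_j,
\end{equation}
in which the $t_i$ and $p_i$ with $i\notin J$ are pulled back from $F_J$.
Near infinity,
\begin{equation}\label{splitting}
Zt_i=0,\qquad Zp_i=p_i.
\end{equation}
\end{lemma}

\begin{proof}
Change the signs of the $p_i$ so that $V_{p_i}$ points outward, and let $t_i$ be its flow time from $H_i$.
Cylindricity gives a uniform $\varepsilon$ and \eqref{splitting}.
These flows commute, and each preserves the other walls, so $V_{p_j}t_i=\delta_{ij}$.
Hence $\{t_i,t_j\}$ is invariant under them.
It vanishes on $H_i\cap H_j$ by orthogonality of the characteristic foliations, so it vanishes identically.
Thus all the $V_{p_j}$ and $V_{t_j}$ commute.
The $V_{t_j}$ are complete, since they preserve every $t_i$ and decay at infinity in a cylindrical metric.
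Flowing out from $F_J:=\{t_J=p_J=0\}$ gives the product.
\end{proof}

Here $t_J=(t_j)_{j\in J}$, $p_J=(p_j)_{j\in J}$ and $F_\varnothing=X$.
We take the collars disjoint from $\rr$, and we shrink them when needed.

\subsection{Splitting the Liouville form}

Say that $\lambda$ is \emph{$i$-split} at a point of $N_i$ if \eqref{splitting} holds there, that is, if $\lambda(\partial_{p_i})=0$ and $\lambda(\partial_{t_i})=p_i$.
Say that it is \emph{split} if this holds on all of $N_i$ for every $i$.
In that case $\lambda=\lambda_{F_J}+\sum_{j\in J}p_j\,dt_j$ on $N_J$.

\begin{lemma}\label{deform}
Let $J\ne\varnothing$, and let $g$ be supported in $Q\times\{|t_j|\leq\varepsilon/2\text{ for }j\in J\}\subseteq N_J$, with $Q\subseteq F_J$ compact.
Suppose that near infinity $g$ is locally independent of $p_J$ and $\lambda-dg$ is split on thinner collars.
Then replacing $\lambda$ by $\lambda-dg$ affects neither the hypothesis nor the conclusion of Theorem \ref{descent}.
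\end{lemma}

\begin{proof}
Let $r_0$ be positive and linear near infinity.
Where $|p_J|$ is large, the Liouville flow is a product, and in backward time its first factor keeps $Q$ within a compact set.
Hence $r_0\leq C|p_J|$ on the support of $g$ near infinity.
A smoothed maximum of $r_0/2C$ and a cutoff of $|p_J|$ is then a positive linear function $r$ which equals $|p_J|$ near that support.
In particular $V_gr$ is bounded.
So the Liouville fields of $\lambda_\tau=\lambda-\tau\,dg$ satisfy $Z_\tau r=r+O(1)$, and the $\lambda_\tau$ form a deformation of sectorial coverings, constant near $\rr$.
The strata deform along with $X$, so the hypothesis is preserved.

For the conclusion, let $X_I^a$ be obtained from $X_I$ by removing the collars $\{-a\leq t_i\leq0\}$ for $i\in I\cup\{0\}$.
For small $0\leq a<b$, the inclusion $X_I^b\subseteq X_I^a$ is trivial, so it induces a quasi-equivalence \cite[Lemma 3.41]{gps1}.
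The stop $\rr$ makes no difference here.
Indeed, the flow of a suitable Hamiltonian $-\sum w(t_i)p_i$, supported in the collars, carries any given Lagrangian or wrapping in $X_I^a$ into $X_I^b$, while fixing finitely many given ones in $X_I^b$.

Now apply Moser's argument, using Hamiltonians $G_\tau$ which vanish outside the original collars and solve $Z_\tau G_\tau-G_\tau=g$ near infinity.
For small $a>0$ and $\tau'$ close to $\tau$, it gives an exact symplectic embedding $\Phi:(X^a_\varnothing,\lambda_\tau)\to(X,\lambda_{\tau'})$, cylindrical at infinity and fixing $\rr$, such that
\begin{equation}
\Phi(X_I^{3a})\subseteq X_I^{2a}\subseteq\Phi(X_I^a)\subseteq X_I^0\qquad\text{for all }I\subseteq[n].
\end{equation}
Both composites of two consecutive inclusions induce quasi-equivalences, so all three inclusions do.
The diagrams $\{\W(X_I,\rr)\}_I$ for $\tau$ and $\tau'$ are therefore quasi-equivalent.
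\end{proof}

\begin{lemma}\label{split}
In proving Theorem \ref{descent}, we may assume that $\lambda$ is split.
\end{lemma}

\begin{proof}
We treat one wall $H_j$ at a time.
For large $R$, the slice $F_j\times\{t_j=0,\ p_j=R\}$ lies in the region where \eqref{splitting} holds for every $i$.
Let $\mu$ be the restriction of $\lambda$ to this slice.
Then $\mu+p_j\,dt_j$ is $i$-split on $N_i\cap N_j$ for every $i$.
Write $\lambda=\mu+p_j\,dt_j+df$ on $N_j$, with $f=0$ on the slice.

The function $f$ is locally independent of $(t_i,p_i)$ wherever $\lambda$ is $i$-split.
Taking $i=j$ shows that $f$ is supported over a compact subset of $F_j$.
Let $\varphi$ be a bump function of small support, equal to $1$ near zero.
Then $\lambda-d(\varphi(t_j)f)$ is $j$-split on a thinner collar, and for $i\ne j$ it is $i$-split wherever $\lambda$ was.
Lemma \ref{deform} applies to this change.
\end{proof}

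\subsection{Mostly Lagrangian cores}\label{cores}

From now on $\lambda$ is split, so its Liouville flow is complete and preserves the walls.
Let $\cc_J$ be the core of $F_J$.
For $i\notin J$ we have
\begin{equation}\label{productcore}
\cc_J\cap N_i=\cc_{J\cup\{i\}}\times\{p_i=0\}.
\end{equation}

The walls $H_i$ with $i\notin J$ cut $F_J$ into the sectors with corners which appear in the Weinstein hypothesis.
The \emph{convex completion} of such a sector is formed by extending its collars to infinite length and adding to $Z$ the Hamiltonian lifts of outward vector fields on the extensions.
It has the following model inside $F_J$.
For $0<\delta<\varepsilon/3$, put
\begin{equation}\label{completion}
W=F_J\setminus\bigcup_{i\notin J}\{|t_i|\leq\delta\},\qquad G=\sum_{i\notin J}v(t_i)p_i,
\end{equation}
where $v$ is smooth and $C^1$-small, $tv(t)<0$ for $\delta<|t|<2\delta$, and $v=0$ elsewhere.
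Then $(W,\lambda-dG)$ is the disjoint union of the convex completions of these sectors.
By hypothesis it becomes Weinstein on adding the differential of a compactly supported function.

\begin{lemma}\label{tame}
Suppose $\cc_{J'}$ is mostly Lagrangian for all $J'\supsetneq J$, and let $W$ be as in \eqref{completion}.
There is a compactly supported function $g$ on $F_J$, vanishing outside $W$, such that for the form $\lambda-dg$,
\begin{enumerate}
\item $W$ is a Weinstein manifold, and
\item the core of $F_J$, taken relative to $\rr$ if $J=\varnothing$, is mostly Lagrangian.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ee$ for the core or relative core in (ii).
We first cut off $G$.
Let $r$ be a positive linear function on $F_J\setminus\cc_J$, extended by zero, and put
\begin{equation}
g_0=\chi(r)\prod_{i\notin J}\kappa(t_i)\cdot G.
\end{equation}
Here $\chi$ has compact support and equals $1$ near zero, while $\kappa\geq0$ vanishes exactly on $[-\delta,\delta]$ and equals $1$ for $|t|\geq\frac32\delta$.
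Since $\{r,\chi(r)\}=0$ and the remaining factor is linear, we have $|V_{g_0}r|\leq r/2$ when $v$ is small, and likewise $|V_Gr|\leq r/2$.
Also, the trajectories tending to $\rr$ avoid the collars.
So passing to $\lambda-dg_0$ does not change $\ee$.

The forms $\lambda-dg_0$ and $\lambda-dG$ both have complete Liouville flows on $W$.
They agree on the region where $r$ is small and all $|t_i|>\frac32\delta$, and every backward trajectory of either flow eventually stays in that region.
The flows thus identify the two Liouville manifolds.
After a further change supported in a compact subset of $W$, we may assume that $W$ is Weinstein, with a Lyapunov function $\phi$ whose critical values are distinct.

Outside a compact subset of $W$, the set $\ee$ is unchanged.
It is mostly Lagrangian there, by \eqref{productcore} and the assumption on $\rr$.
We now descend through the critical points $x$ of $\phi$, assuming that $\ee$ is mostly Lagrangian above the level of $x$.
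Let $\dim W=2m$.
The stable manifold of $x$ is isotropic \cite[Proposition 11.9]{ce}.
Above the next lower critical level, every point not on this stable manifold flows past the level of $x$, so $\ee$ is mostly Lagrangian near it.
If $x$ has index less than $m$, this completes the step.

If $x$ has index $m$, consider a generic level set just above $x$.
It has dimension $2m-1$, and its intersections with $\ee$ and with the unstable manifold of $x$ are compact of dimension $\leq m-1$.
A small contact isotopy makes them disjoint.
We realize this isotopy by pulling back the Liouville form, in a thin slab, under a small Hamiltonian diffeomorphism which is the identity on one side and the lift of the isotopy on the other.
The function $\phi$ remains Lyapunov.
Now $\ee$ coincides with the stable manifold of $x$ near that manifold, which completes the step.
\end{proof}

\begin{corollary}\label{prepared}
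In proving Theorem \ref{descent}, we may assume that $\lambda$ is split and that $\cc_J$ is mostly Lagrangian for every nonempty $J\subseteq\{0,\ldots,n\}$.
\end{corollary}

\begin{proof}
Treat the sets $J$ in order of decreasing size.
With $g$ from Lemma \ref{tame} and $\varphi$ a bump function as before, subtract $d\bigl(g\prod_{j\in J}\varphi(t_j)\bigr)$ from $\lambda$.
The result is split on thinner collars, and it is unchanged on $F_{J'}$ unless $J'\subseteq J$.
Lemma \ref{deform} applies to this change.
\end{proof}

\section{One-way wrapping}\label{stopsec}

Assume that $\lambda$ is as in Corollary \ref{prepared}.
Let $\cc_{X,\rr}$ be the relative core of $(X,\rr)$, and put
\begin{equation}\label{stopdef}
\cc=\cc_{X,\rr}\cup\bigcup_{\varnothing\ne J\subseteq[n]}\cc_J\times\{t_J=0,\ p_J\leq0\},\qquad\g=\partial_\infty\cc.
\end{equation}
The set $\cc$ is closed and $Z$-invariant, and it is the relative core of $(X,\g)$.
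Since $\cc_J$ has dimension $\leq d-|J|$, the set $\g\setminus\rr$ has dimension $\leq d-1$.
By \eqref{productcore}, for nonempty $J\subseteq[n]$ we have
\begin{equation}\label{corebound}
(\cc\cap N_J)\setminus\bigcup_{i\in[n]\setminus J}H_i\ \subseteq\ \cc_J\times\{p_J\leq0\}.
\end{equation}

\begin{lemma}\label{hamiltonian}
There is a smooth contact Hamiltonian $h\geq0$ on $\partial_\infty X$, with zero set $\g\cup\partial_\infty H_0$, such that $\partial h/\partial p_i\geq0$ along $H_i$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
It suffices to find, for each $y\in X^\circ\setminus\cc$, a smooth linear function $h_y\geq0$ on the symplectization which satisfies the inequalities, vanishes on $\cc\cup H_0$, and is positive at $y$.
We then sum countably many $h_y$ with rapidly decreasing positive coefficients.

Let $J$ be the set of indices of the walls containing $y$.
If $J$ is empty, use a bump function on $\partial_\infty X$.
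Otherwise let $\rho$ be a positive linear function on $F_J\setminus\cc_J$, extended by zero, and let $\ell=\sum_{j\in J}a_jp_j$ with all $a_j\geq1$.
On $N_J$, put
\begin{equation}
k=\iint\max\bigl\{0,\ \ell+b\rho,\ \ell+c|p_J|\bigr\}\,\mu(b,c)\,db\,dc,
\end{equation}
where $\mu\geq0$ is a bump function with compact support in $(N,N+1)\times(0,1)$ and $N>0$.

The maximum is linear, is nondecreasing in each $p_j$, and vanishes on $\cc_J\times\{p_J\leq0\}$.
The same is therefore true of $k$.
Where $\rho$ and $|p_J|$ are both nonzero, taking the last two entries as the variables of integration shows that $k$ is smooth.
Near a point where just one of them vanishes, the corresponding entry is dominated by the other and can be omitted, so $k$ is smooth there too.
Since $y\notin\cc$, either $\rho(y)>0$ or some $p_j(y)>0$.
Taking $N$ or $a_j$ large, respectively, gives $k(y)>0$.

Let $h_y=\psi k$, where $\psi$ is a product of cutoff functions of $t_0,\ldots,t_n$ which is positive at $y$, supported in $N_J$, and zero near the other walls.
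By \eqref{corebound}, $h_y$ vanishes on $\cc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneway}]
The flow of $h$ fixes the zero set of $h$, so it is complete on $(\partial_\infty X)^\circ\setminus\g$.
Along $H_i$ we have $V_ht_i=\partial h/\partial p_i\geq0$.
Hence the backward flow preserves $(\partial_\infty X_i)^\circ$, and the forward flow preserves the complement of $\partial_\infty X_i$.

Let $h_i$ be the sum of $h$ and a smooth nonnegative function which is positive exactly on $(\partial_\infty X_i)^\circ\setminus\rr$.
Its zero set is $\g_i\cup\partial_\infty H_0$.
Its vector field agrees with that of $h$ along $H_i$ and outside $X_i$, so its flow has the same two properties with respect to $X_i$.

If $K\subseteq X_I$, the backward flow of $h$ gives a negative wrapping of $K$ which, by \ref{cofinal}, is cofinal in both $(X_I,\g)$ and $(X,\g)$.
By \ref{colimit}, the first functor in (i) is fully faithful.
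The same argument with $h_i$ applies to the second.

If $A$ is disjoint from $X_i$, the forward flows of $h$ and $h_i$ give the same wrapping of $A$, which we can take to be disjoint from $X_i$.
It is cofinal for both $\g$ and $\g_i$, which proves (ii).
\end{proof}

\section{Generation by chamber objects}\label{generationsec}

\begin{proof}[Proof of Theorem \ref{generation}]
Let $L\in\W(X,\g)$.
We reduce to Proposition \ref{expansion} by compactly supported isotopies of $L$ and compactly supported exact changes of $\lambda$.

\emph{Step 1: moving $L\cap\cc$ off the walls.}
Since $\partial_\infty L$ avoids $\g$, there are $\eta>0$ and $R<\infty$ such that $L$ is disjoint from
\begin{equation}\label{avoided}
\cc_J\times\{|t_j|\leq\eta\text{ and }p_j\leq0\text{ for all }j\in J,\ |p_J|\geq R\}
\end{equation}
for every nonempty $J\subseteq[n]$.
Let $\theta$ be nondecreasing, with $\theta'(0)=1$ and $\theta'$ supported in $[-\eta,\eta]$.
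The function $\Theta=-\sum_{j\in[n]}\theta(t_j)$, with each term extended to be locally constant outside its collar, has Hamiltonian vector field $\sum\theta'(t_j)\partial_{p_j}$.

Suppose that its time $R$ flow carries a point $x$ into $\cc\cap H_j$, with $j\in[n]$.
Applying \eqref{corebound} with $J=\{i\in[n]:|t_i(x)|\leq\eta\}$ shows that $x$ lies in \eqref{avoided}.
So the image of $L$ under this flow avoids every $\cc\cap H_j$.

To make the isotopy compactly supported, replace $\Theta$ by $\chi(r/T)\Theta$.
Here $r$ is positive and linear near infinity, $\chi$ is a cutoff function equal to $1$ near zero, and $T$ is large.
In a cylindrical metric, the Hamiltonian vector field is $O(1/r)$ uniformly in $T$.
Hence outside a compact set independent of $T$, the Lagrangian stays away from $\cc$ and from $\partial X$.
Inside this compact set, the cutoff has no effect for large $T$.
We may thus assume that the compact set $L\cap\cc$ avoids the walls.

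\emph{Step 2: making $L\cap\cc$ finite.}
Choose $\delta$ so small that $L\cap\cc$ lies in the set $W$ of \eqref{completion} for $J=\varnothing$, and change $\lambda$ as in Lemma \ref{tame}.
We keep the notation $\cc$ for the new relative core of $(X,\g)$.
It is unchanged outside $W$ and mostly Lagrangian inside $W$.
After a small perturbation, $L$ meets $\cc$ transversally in finitely many smooth Lagrangian points of $\cc\cap W$, none of which is a zero of $Z$.

\emph{Step 3: creating cocores.}
The following deformation is an explicit, degenerate form of the creation of a cancelling pair of Weinstein handles; compare \cite{ce} and \cite[\S5.3]{gps2}.

For each Liouville trajectory meeting $L\cap\cc$, choose a segment which contains its points of $L\cap\cc$ and continues for time $3$ beyond them in both directions.
Thicken these segments to disjoint flow boxes $B=[s_-,s_+]\times U\subseteq W$.
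We take each transversal $U$ so small that the Lyapunov function $\phi$ of $W$ is larger everywhere on the top $\{s_+\}\times U$ than anywhere on the bottom $\{s_-\}\times U$.

By the Legendrian neighborhood theorem, there are coordinates on $U$ in which $\lambda=e^s(y\,dx-dz)$ and $\cc\cap B=\{y=z=0\}$.
Put $u=(s,x)$ and $\xi=(\xi_0,\ldots,\xi_{d-1})=e^s(z,y)$.
Then
\begin{equation}
\lambda=\xi\,du-d\xi_0,\qquad\cc\cap B=\{\xi=0\}.
\end{equation}
Choose cutoff functions $\beta(u)$ and $\chi(\xi)$ with values in $[0,1]$ and with $|\partial_s\beta|\leq\frac12$, whose product is supported in the interior of $B$ and equals $1$ near the chosen points.
Replace $\lambda$ by $\lambda'=\lambda+d(\beta\chi\xi_0)$ in every box.
Near those points $\lambda'=\xi\,du$, and throughout $B$ the new Liouville field satisfies
\begin{equation}\label{boxflow}
Z'\xi=\xi+\chi\,\xi_0\nabla\beta.
\end{equation}

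We claim that the relative core is still $\cc$.
It is $Z'$-invariant by \eqref{boxflow}.
Consider a trajectory in $B\setminus\cc$.
If $\xi_0\ne0$, then $|\xi_0|$ grows exponentially along it, and if $\xi_0=0$, then $|\xi|$ does.
The trajectory therefore leaves $B$, necessarily through the top.
Now $\phi$ increases outside the boxes and across each complete passage through a box, so the trajectory never returns to $B$.
Hence every $Z'$-trajectory outside $\cc$ is eventually a $Z$-trajectory outside $\cc$, which proves the claim.

Let $q=(u(q),0)$ be a point of $L\cap\cc$.
By transversality, near $q$ the Lagrangian $L$ is a graph $\{u=u(q)+\nabla S(\xi)\}$, where $S$ and $\nabla S$ vanish at zero.
Cutting off $S$ near zero makes $L$ agree with the fiber $\{u=u(q)\}$ near $q$, without changing $L\cap\cc$.
On a small disk in this fiber, $Z'$ is the radial field.
Let $D_q$ be the forward orbit of this disk.
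The boundary sphere of the disk avoids $\cc$ and meets each trajectory at most once, so $D_q\setminus\{q\}$ is the cone over an embedded Legendrian sphere disjoint from $\g$.
Thus $D_q$ is a properly embedded $Z'$-invariant Lagrangian plane with $D_q\cap\cc=\{q\}$.
It inherits grading and orientation data from $L$.
It lies in the invariant set $W$, so it is a chamber object.

\emph{Step 4: conclusion.}
Attach $F_0\times T^*\RR_{\geq0}$ along $\partial X$ to form the convex completion $M\supseteq X$.
Let $\f$ be the complement of $(\partial_\infty X)^\circ\setminus\g$ in $\partial_\infty M$.
By \ref{colimit} and \ref{cofinal}, the functor $\W(X,\g)\to\W(M,\f)$ is fully faithful.
The Liouville flow preserves $X^\circ$, so the relative core of $(M,\f)$ agrees with $\cc$ there.
By Proposition \ref{expansion}, $L$ is generated by the $D_q$.
\end{proof}

\begin{corollary}\label{orthogonal}
For $I\subseteq[n]$ and $E\in\DD(X,\g)$, the following are equivalent:
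\begin{enumerate}
\item $E$ lies in the essential image of $\DD(X_I,\g)$.
\item $\Hom(A,E)=0$ for every chamber object $A\not\subseteq X_I$.
\item $E$ is generated by chamber objects contained in $X_I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{oneway} gives (iii)$\Rightarrow$(i)$\Rightarrow$(ii).
In particular, there are no morphisms from chamber objects outside $X_I$ to those inside.
By Theorem \ref{generation}, every $E$ therefore lies in an exact triangle $E'\to E\to E''\to$ in which $E'$ is generated by the former and $E''$ by the latter.
If (ii) holds, applying $\Hom(E',-)$ gives $\Hom(E',E')=0$, so $E\cong E''$.
\end{proof}

\section{Sectorial descent}\label{descentsec}

We first prove descent in the presence of $\g$.
Write $\G_\f$ for the Grothendieck construction of $\{\W(X_I,\f)\}_I$.

\begin{lemma}\label{stoppeddescent}
The functor $\pi:\DD\G_\g/\langle\adj\rangle\to\DD(X,\g)$ is an equivalence.
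\end{lemma}

\begin{proof}
For a chamber object $A$, let $I(A)=\{i:A\subseteq X_i\}$, which is nonempty, and put $\hat A=(I(A),A)$.
We claim that
\begin{equation}\label{lift}
\Hom(\hat A,E)\to\Hom(A,\pi E)
\end{equation}
is an isomorphism for every $E\in\DD\G_\g$.
It suffices to take $E=(J,K)$.
If $I(A)\supseteq J$, this is Proposition \ref{oneway}(i).
Otherwise both sides vanish, by \eqref{groth} and Proposition \ref{oneway}(ii).

Thus $\hat A$ is left orthogonal to $\adj$, and \eqref{lift} remains an isomorphism in the quotient.
The objects $\hat A$ generate the quotient: by Corollary \ref{orthogonal}, each $(J,K)$ is generated by objects $(J,A)$, and these become isomorphic to $\hat A$.
Their images generate $\DD(X,\g)$ by Theorem \ref{generation}.
\end{proof}

We now remove the stop.
Call a wrapping in $(X_I,\rr)$ \emph{admissible} if its two endpoints avoid $\g$.
Its continuation element is then a morphism in $\W(X_I,\g)$.

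\begin{lemma}\label{localization}
For every $I\subseteq[n]$, the category $\DD(X_I,\rr)$ is the Verdier quotient of $\DD(X_I,\g)$ by the cones of the continuation elements of admissible wrappings.
\end{lemma}

\begin{proof}
These cones vanish in $\DD(X_I,\rr)$.
Let $\E$ be the subcategory they generate.
A generic Legendrian avoids $\g\setminus\rr$ for dimension reasons.
So every object of $\W(X_I,\rr)$ is isomorphic to one avoiding $\g$, and it remains to compare morphisms.

Given $L$ avoiding $\g$, choose admissible wrappings $L=L^0\leadsto L^1\leadsto\cdots$ which are cofinal in $(X_I,\rr)$.
The composite of the maps
\begin{equation}
\varinjlim_kHF^\bullet(L^k,K)\to\varinjlim_kHW^\bullet_\g(L^k,K)\to HW^\bullet_\rr(L,K)
\end{equation}
is an isomorphism by \ref{colimit}.
The first map is surjective, because any wrapping of $L^k$ in $(X_I,\g)$ extends, up to homotopy in $(X_I,\rr)$, to the given wrapping $L^k\leadsto L^l$ for some $l$.
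Hence the second map is an isomorphism, and it remains so when $K$ is a twisted complex.

In particular $\varinjlim_k\Hom(L^k,-)$ inverts every morphism $K\to K'$ with cone in $\E$.
All the $L^k$ are isomorphic modulo $\E$, so the calculus of fractions gives
\begin{equation*}
\Hom_{\DD(X_I,\g)/\E}(L,K)=\varinjlim_{K\to K'}\varinjlim_k\Hom(L^k,K')=\varinjlim_k\Hom(L^k,K)=HW^\bullet_\rr(L,K).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{locality}]
The images of the $\K_I$ vanish in $\DD(X,\rr)$.
By Lemma \ref{localization}, it suffices to show that they generate the cone $E$ of the continuation element of any admissible wrapping in $(X,\rr)$.

The sets $(\partial_\infty X_i)^\circ$ cover $(\partial_\infty X)^\circ$.
Indeed, at a point lying in none of them, slightly increasing those $t_j$ which vanish would produce a point in no $X_i$.
Since $\g\setminus\rr$ has dimension $\leq d-1$, a generic perturbation of the wrapping, with the same endpoints, meets $\g$ at only countably many times and at one point each time.
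At any given time it therefore avoids some $\g_i$, and this is an open condition.
So it is a concatenation of admissible wrappings, each of which avoids some $\g_i$.
By the octahedral axiom, we may assume that the whole wrapping avoids $\g_i$.

Then $E$ vanishes in $\DD(X,\g_i)$.
By Proposition \ref{oneway}(ii), $\Hom(A,E)=0$ in $\DD(X,\g)$ for every chamber object $A\not\subseteq X_i$.
By Corollary \ref{orthogonal}, $E$ is the image of some $E_i\in\DD(X_i,\g)$.
The image of $E_i$ in $\DD(X_i,\rr)$ is killed by the functor to $\DD(X,\g_i)$, which is fully faithful by Proposition \ref{oneway}(i).
Hence $E_i\in\K_{\{i\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
By Lemmas \ref{localization} and \ref{grothquotient}, $\DD\G_\rr$ is the quotient of $\DD\G_\g$ by the $\K_I$ for $I\ne\varnothing$.
Every Lagrangian is isomorphic to one avoiding $\g$, so every adjacent morphism of $\G_\rr$ is isomorphic to the image of one in $\G_\g$.
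Therefore
\begin{equation}
\DD\G_\rr/\langle\adj\rangle=\DD\G_\g/\langle\adj,\K_I\rangle_{I\ne\varnothing}\xrightarrow{\ \sim\ }\DD(X,\g)/\langle\K_I\rangle_{I\ne\varnothing}\xrightarrow{\ \sim\ }\DD(X,\rr),
\end{equation}
where the two arrows are equivalences by Lemma \ref{stoppeddescent} and Proposition \ref{locality}.
The composite is the functor \eqref{triangulated}, so \eqref{descentmap} is a pre-triangulated equivalence.
\end{proof}

\appendix

\section{Quotients of Grothendieck constructions}

\begin{lemma}\label{grothquotient}
Let $\{\C_I\}\to\{\C'_I\}$ be a map of diagrams, with Grothendieck constructions $\G$ and $\G'$.
Suppose each $\DD\C_I\to\DD\C'_I$ is a Verdier quotient, with kernel $\K_I$.
Then $\DD\G'$ is the Verdier quotient of $\DD\G$ by the subcategory $\K$ generated by the $\K_I$ for $I\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $\iota_J:\DD\C_J\to\DD\G$ be the inclusion.
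Sending $(I,L)$ to $L$ if $I\supseteq J$, and to zero otherwise, defines a strict functor $\G\to\Tw\C_J$.
By \eqref{groth}, the induced functor $\sigma_J:\DD\G\to\DD\C_J$ is left adjoint to $\iota_J$.

We have $\iota_J\K_J\subseteq\K$.
We also have $\sigma_J\K\subseteq\K_J$, since $\sigma_J\iota_I$ is either pushforward or zero.
The unit and counit thus descend to the quotients, and
\begin{equation}
\Hom_{\DD\G/\K}(x,\iota_Jy)=\Hom_{\DD\C_J/\K_J}(\sigma_Jx,y)=\Hom_{\DD\C'_J}(\sigma_Jx,y)=\Hom_{\DD\G'}(x,\iota_Jy).
\end{equation}
The last equality is the same adjunction for $\G'$.
The objects $\iota_Jy$ generate $\DD\G/\K$, and their images generate $\DD\G'$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{as}
Mohammed Abouzaid and Paul Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), no.~2, 627--718.

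\bibitem{asplund}
Johan Asplund, \emph{Simplicial descent for Chekanov--Eliashberg dg-algebras}, arXiv:2112.01915 (2021).

\bibitem{cdgg}
Baptiste Chantraine, Georgios Dimitroglou Rizell, Paolo Ghiggini, and Roman Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024), arXiv:1712.09126.

\bibitem{ce}
Kai Cieliebak and Yakov Eliashberg, \emph{From Stein to Weinstein and back}, American Mathematical Society Colloquium Publications, vol.~59, American Mathematical Society, Providence, RI, 2012.

\bibitem{drinfeld}
Vladimir Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), no.~2, 643--691.

\bibitem{gps1}
Sheel Ganatra, John Pardon, and Vivek Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 73--200.

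\bibitem{gps2}
Sheel Ganatra, John Pardon, and Vivek Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), no.~2, 499--635.

\bibitem{hhl}
Andrew Hanlon, Jeff Hicks, and Oleg Lazarev, \emph{Relating categorical dimensions in topology and symplectic geometry}, arXiv:2308.13677 (2023).

\bibitem{kontsevich}
Maxim Kontsevich, \emph{Symplectic geometry of homological algebra}, preprint (2009).

\bibitem{lo}
Volodymyr Lyubashenko and Sergiy Ovsienko, \emph{A construction of quotient $A_\infty$-categories}, Homology Homotopy Appl. \textbf{8} (2006), no.~2, 157--203.

\bibitem{sylvan1}
Zachary Sylvan, \emph{On partially wrapped Fukaya categories}, J. Topol. \textbf{12} (2019), no.~2, 372--441.

\bibitem{sylvan2}
Zachary Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317 (2019).

\end{thebibliography}

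\end{document}
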